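# The sharp range of the mean-field limit for the stochastic induction equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butori and Luongo derived the mean-field induction equation as a scaling limit of a stochastic induction equation. They assumed that the ratio $R$ of turbulent to molecular diffusivity is below $1/2$ for helical noise and below $1$ for isotropic noise, and asked whether this restriction is technical. For helical noise we remove it. For isotropic noise we find the exact threshold $R_c$ and prove $9\le R_c<22$. Below $R_c$ the limit holds in stronger norms than previously known, and we determine the exact size of the fluctuations. Above $R_c$ the solutions diverge, both in moments and in probability.

## 1. Introduction

### 1.1 The model

Fields on $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$ are real, divergence free and of mean zero. We write $B=\sum_{h\ne0}b(h)e^{ih\cdot x}$ and $\|B\|_s^2=\sum|h|^{2s}|b(h)|^2$. Dot and cross products on $\mathbb C^3$ are bilinear. We set $\hat h=h/|h|$, $\Pi=\operatorname{diag}(1,1,0)$ and $z_H=\Pi z$, and $P_h$ denotes the orthogonal projection onto $h^\perp$.

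Fix $\eta>0$ and consider, with deterministic data $B_0^n\in L^2$,
$$dB^n=\eta\Delta B^n\,dt+\nabla\times(\circ\,dW^n\times B^n).\tag{1}$$
The noise is that of [BL], up to an overall sign that does not affect its law. It is $W^n=\sum_{n\le|k|\le2n}W^ke^{ik\cdot x}$, where the $W^k$ are $\mathbb C^3$-valued Brownian motions with
$$W^{-k}=\overline{W^k},\qquad d[W^k,(W^{k'})^*]=2\delta_{kk'}\,q(k)\,dt,\qquad q(k)=\sum_{v\in\mathcal V_k}vv^*.$$
The sets $\mathcal V_k$ depend on constants $C_1,C_2,C_V>0$ and $\rho\in[-1,1]$.

- If $k_3\neq0$, then $\mathcal V_k$ is $C_V^{-1}|k|^{-\gamma/2}$ times a real orthonormal basis of $k^\perp$.
- If $k_3=0$, then $\mathcal V_k=\{i\theta_1a_k+\rho\theta_2e_3,\ \sqrt{1-\rho^2}\,\theta_2e_3\}$, where $a_k=e_3\times\hat k$, $\theta_1=C_1^{-1}|k|^{-\alpha/2}$ and $\theta_2=C_2^{-1}|k|^{-\beta/2}$.

There are two regimes.

- **(H)**, helical: $\alpha\ge2$, $\beta>2$, $\alpha+\beta=6$, $\gamma>3$.
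- **(I)**, isotropic: $\alpha=\beta=\gamma=3$ and $C_1=C_2=C_V$.

Sums over $k$ always run over $n\le|k|\le2n$. Put
$$Q_n=\sum_kq(k),\qquad A_n=\frac{\rho}{C_1C_2}\Big(\sum_{k_3=0}|k|^{-2}\Big)\Pi .$$
These matrices converge to $Q$ and $A=\frac{2\pi\rho\log2}{C_1C_2}\Pi$. The table gives $Q$ and a bound for $\delta_n=\|Q_n-Q\|+\|A_n-A\|$ (see Section 2).

| Regime | $Q$ | $\eta_T$ | $\delta_n\lesssim$ |
|---|---|---|---|
| (I) | $\eta_TI$ | $\frac{8\pi\log2}{3C_V^2}$ | $n^{-3/2}+\lvert\rho\rvert n^{-4/3}$ |
| (H), $\alpha=2$ | $\eta_T\Pi$ | $\frac{\pi\log2}{C_1^2}$ | $n^{-4/3}+n^{3-\gamma}$ |
| (H), $\alpha>2$ | $0$ | $0$ | $n^{2-\alpha\wedge\beta}+n^{3-\gamma}$ |

Let $R=\eta_T/\eta$, and let $\bar B$ solve the mean-field equation
$$\partial_t\bar B=\eta\Delta\bar B+Q:\nabla^2\bar B+\nabla\times(A\bar B).$$

### 1.2 Previous results

Scaling limits of this type originate with Galeati [G] and were made quantitative in [FGL]. For (1), the best result I know is the following.

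**Theorem** (Butori–Luongo [BL, Theorem 2.17]). *Assume $R<1$ in (I), or $R<1/2$ in (H). Let $B_0^n\rightharpoonup\bar B_0$ in $H^{-1}$. Then for $1\le\kappa<2$, $0<s<2$ and $\epsilon>0$,*
$$\sup_{t\le T}\big(\mathbb E\|B^n_t-\bar B_t\|_{-1-s}^\kappa\big)^{1/\kappa}\lesssim\|B_0^n-\bar B_0\|_{-1-s}+\begin{cases}n^{-s/2+\epsilon}&\text{in (I)},\\ n^{-s\chi/2}+n^{-(\alpha\wedge\beta)s/6+\epsilon}&\text{in (H)}.\end{cases}$$

Here $\chi\in(0,1]$ is explicit and satisfies $\delta_n\lesssim n^{-\chi}$. For $\alpha=2$ and $\gamma\ge5$ they also prove convergence of the third component in $H^{-s}$, and in general they sketch convergence in probability in $L^2(0,T;H^{-s})$ for every $s>0$. Their Remark 3.5 asks whether the restriction on $R$ is technical or structural.

Related work changes the problem. The paper [BFL] treats thin domains, and [BFLT] treats vector advection by noise of vanishing intensity. The paper [ABL] allows arbitrary intensity, but replaces $\Delta$ by an operator whose symbol grows faster than $|k|^2$, so that the noise is of lower order.

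### 1.3 New results

Let $F_1(r)=3(\sin r-r\cos r)/r^3$ and $F(r)=\frac1{\log2}\int_1^2F_1(kr)\frac{dk}k$. Regard $F$ as a radial function on $\mathbb R^5$, and define
$$\lambda_*=\sup_u\frac{\int_{\mathbb R^5}\big(F|\nabla u|^2-(\Delta F)u^2\big)}{\int_{\mathbb R^5}|\nabla u|^2},\qquad R_c=\frac1{\lambda_*-1}.\tag{2}$$
The supremum is over nonzero real radial $u\in H^1(\mathbb R^5)$. Define also
$$r_n(s)^2=n^{-\alpha\wedge\beta}\sum_{j=1}^nj^{1-2s}+n^{-\gamma}\sum_{j=1}^nj^{2-2s}.$$
In (I), $r_n(s)\asymp n^{-\min(s,3/2)}$, with an extra factor $\sqrt{\log n}$ at $s=3/2$. In (H), $r_n(s)\lesssim n^{-\min(s,1)}$, with the same extra factor at $s=1$.

Constants may depend on the model parameters, $s$ and $T$, but never on $n$.

**Theorem 1 (convergence).** *Assume (H) with arbitrary $R$, or (I) with $R<R_c$. Let $\mathcal E=B^n-\bar B$ and $s\ge0$. There is $n_0$ such that the following hold for $n\ge n_0$, uniformly in the data.*

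*(a)*
$$\mathbb E\Big[\sup_{t\le T}\|\mathcal E_t\|_{-1-s}^2+\int_0^T\|\mathcal E_t\|_{-s}^2dt\Big]\lesssim r_n(s)^2\|B_0^n\|_{-1}^2+\delta_n^2\|\bar B_0\|_{-1-s}^2+\|\mathcal E_0\|_{-1-s}^2 .$$

*(b)*
$$\sup_{t\le T}\mathbb E\|\mathcal E_t\|_{-s}^2\lesssim r_n(s)^2\|B_0^n\|_0^2+\delta_n^2\|\bar B_0\|_{-s}^2+\|\mathcal E_0\|_{-s}^2 .$$

*(c) If $\alpha=2$ and $\gamma\ge5$, then (b) also holds with each norm $\|B\|_\sigma$ replaced by $\|B\cdot e_3\|_\sigma+\|B\|_{\sigma-1}$.*

This contains the theorem of [BL] and improves its rate in every regime. Part (a) reaches $\kappa=2$ and has the supremum inside the expectation. Part (b) gains a full derivative for $L^2$ data, and at $s=0$ it bounds the mean magnetic energy uniformly in $n$.

**Theorem 2 (divergence).** *Assume (I) with $R>R_c$. There are $p\in[\frac12,1)$ and $c_*>0$ with the following property. If $B_0^n\rightharpoonup\bar B_0\ne0$ in $H^{-1}$ and $s\ge0$, then for some $c>0$:*

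*(a) $\mathbb E\|B^n_t\|_{-s}^{2p}\ge c\,n^{-2ps}e^{c_*n^2t}$ for all large $n$ and all $t\ge0$.*

*(b) $\mathbb P\big(\int_0^T\|B_t^n\|_{-s}^2dt\ge c\,n^{1-p-2s}\big)\to1$ for every $T>0$.*

*Moreover, at $R=R_c$ the estimate of Theorem 1(a) with $s=0$ is false.*

So above $R_c$ the conclusion of [BL] fails, with $\kappa=2p$, in every negative Sobolev norm. Convergence in probability in $L^2(0,T;H^{-s})$ for all $s>0$ holds below $R_c$ and fails above it.

**Theorem 3 (the rate is optimal).** *Assume (I), and let $B_0^n=B_0\ne0$ be fixed. For $0<t_0\le t\le T$, $s\ge0$ and large $n$,*
$$\mathbb E\|B_t^n-\mathbb EB_t^n\|_{-s}^2\ge c\,r_n(s)^2,$$
*where $c>0$ may depend on $B_0$ and $t_0$.*

In particular, for $R<R_c$ and $\rho=0$, the mean-square error in $H^{-s}$ has exact order $r_n(s)^2$.

**Theorem 4.** $9\le R_c<22$.

I do not decide whether qualitative convergence holds at $R=R_c$, or whether convergence in probability in $H^{-s}$ with large $s$ survives above $R_c$. Optimality of the rate is claimed only in (I).

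**Origin of the ideas.** Formula (2) is a variational form of Kazantsev's small-scale dynamo criterion [K], and the kernel of Section 5 goes back to Kraichnan and Nagarajan [KN]. Section 4 follows the triangular structure of Zeldovich's antidynamo theorem [Z], and its $H^{-1}$ estimate for a planar scalar is in the spirit of [CM]. Weighted sums of Fourier energies are also used in [GGM], [BGM] and [ABL].

## 2. Preliminaries

**Lattice sums.** We use Landau's estimate [L]: $\#\{k\in\mathbb Z^d:|k|\le r\}=\operatorname{vol}(B_1)r^d+O(r^{d(d-1)/(d+1)})$. Partial summation gives
$$\sum_{k\in\mathbb Z^d,\ n\le|k|\le2n}|k|^{-d}=|\mathbb S^{d-1}|\log2+O(n^{-2d/(d+1)}).$$
Together with the symmetries of the lattice, this gives the table.

We also use the following elementary fact about Riemann sums on $\Omega=\{1\le|x|\le2\}\subset\mathbb R^d$.

**(RS)** Take a uniformly bounded family of functions $\Phi$ on $\Omega$, each with a marked point $x_\Phi\in\mathbb R^d$. Suppose that for every $\delta>0$ their restrictions to $\Omega\setminus B(x_\Phi,\delta)$ are uniformly equicontinuous. Then $n^{-d}\sum_k\Phi(k/n)\to\int_\Omega\Phi$, uniformly over the family.

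Indeed, the excluded ball contributes $O((\delta+1/n)^d)$ to both sides.

Finally, $\operatorname{tr}q(k)\lesssim n^{-\alpha\wedge\beta}\mathbf 1_{k_3=0}+n^{-\gamma}$. Comparing with sums over the lattice points nearest to the origin, we get
$$\sup_l\sum_{k\ne-l}\operatorname{tr}q(k)\,|l+k|^{-2s}\lesssim r_n(s)^2.\tag{3}$$

**Fourier equations.** We often drop the superscript $n$. By [BL, Lemma 2.13 and Theorem 2.16], which do not use the restriction on $R$, equation (1) has a unique solution, $\mathbb E\sup_{t\le T}\|B_t\|_0^2<\infty$, and the Itô form is
$$db_t(h)=M_hb_t(h)\,dt+d\mathcal M_t(h),\qquad d\mathcal M_t(h)=i\sum_kh\times\big(dW^k_t\times b_t(h-k)\big).\tag{4}$$
Here
$$M_hz=-\mu_n(h)z+ih\times A_nz,\qquad\mu_n(h)=\eta|h|^2+h\cdot Q_nh .$$
Write $L_{h,v}b=h\times(v\times b)=(h\cdot b)v-(h\cdot v)b$. Split $b_t(h)$ into its mean $m_t(h)=e^{tM_h}b_0(h)$ and its fluctuation $z_t(h)=b_t(h)-m_t(h)$. Let $Z=B-\mathbb EB$.

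**The mean.** Let $\bar M_h$ be the limit of $M_h$. On $[0,T]$, both $e^{tM_h}$ and $e^{t\bar M_h}$ have norm $\lesssim e^{-\eta|h|^2t/2}$. Also $\|M_h-\bar M_h\|\lesssim\delta_n|h|^2$. Duhamel's formula gives, for the Fourier coefficients $\bar b$ of $\bar B$,
$$|m_t(h)-\bar b_t(h)|\lesssim e^{-\eta|h|^2t/4}\big(|b_0(h)-\bar b_0(h)|+\delta_n|\bar b_0(h)|\big).\tag{5}$$
The same bounds, and hence (5), hold in the norm $|z|_h=|z_3|+|z|/|h|$. To see this, use $|h||z|\le|h|^2|z|_h$ and write $e^{tM_h}z=e^{-t\mu_n(h)}(z+z')$ with $|z'|\le C|h|te^{C|h|t}|z|$.

Estimate (5) accounts for the last two terms in each part of Theorem 1, so it remains to bound $Z$. Note that (5) holds for every $R$. The divergence in Theorem 2 is therefore due to fluctuations, and not to a negative eddy diffusivity of the mean.

**A maximal inequality.** Integration by parts gives
$$z_t(h)=\mathcal M_t(h)+\int_0^tM_he^{(t-u)M_h}\mathcal M_u(h)\,du,$$
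and $\int_0^T\|M_he^{uM_h}\|\,du\lesssim1$. By Doob's inequality, for each stopping time $\tau\le T$,
$$\mathbb E\sup_{t\le\tau}|z_t(h)|^2\lesssim|h|^2\sum_k\operatorname{tr}q(k)\,\mathbb E\int_0^\tau|b_t(h-k)|^2dt.\tag{6}$$

## 3. A contraction criterion

For a Hermitian matrix $\Psi$ write $\Psi[z]=z^*\Psi z$.

**Proposition 5.** *Suppose there are $\vartheta<1$ and $c_0,C_0>0$ such that, for all large $n$, one can find Hermitian matrices $c_0I\le\Psi_h\le C_0I$ with*
$$\sum_{k\ne-l}\sum_{v\in\mathcal V_k}\frac{\Psi_{l+k}[L_{l+k,v}b]}{\mu_n(l+k)}\le\vartheta\,\Psi_l[b]\qquad(l\ne0,\ b\in\mathbb C^3,\ l\cdot b=0).\tag{C}$$
*Then Theorem 1(a) and (b) hold, and*
$$\mathbb E\int_0^T\|B_t\|_0^2\,dt\lesssim\|B_0\|_{-1}^2,\qquad\sum_h\sup_{t\le T}\mathbb E|b_t(h)|^2\lesssim\|B_0\|_0^2.\tag{7}$$

*Proof.* Choose $\epsilon>0$ with $\vartheta'=\vartheta/(1-\epsilon)<1$. The map $z\mapsto ih\times A_nz$ has norm at most $C|h|$, both for the Euclidean norm and for the norm defined by $\Psi_h$. Choose $\Lambda$ with $C|h|\le\epsilon\eta|h|^2+\Lambda$ for all $h$. Then, in both norms,
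$$\|e^{tM_h}\|\le e^{\Lambda t-(1-\epsilon)\mu_n(h)t}.$$

Consider the cone of families $X=(X_h)_{h\ne0}$ of positive semidefinite matrices with $\operatorname{range}X_h\subset h^\perp$, ordered termwise. Put $X_0=0$ and $\|X\|_\Psi=\sum_h\operatorname{tr}(\Psi_hX_h)$. Define the order-preserving maps
$$(\mathcal KX)_h=2\sum_{k,v}L_{h,v}X_{h-k}L_{h,v}^*,\qquad(\mathcal GX)_h=\int_0^\infty e^{-2\Lambda t}e^{tM_h}X_he^{tM_h^*}dt .$$
Decompose each $X_l$ into matrices of rank one. The semigroup bound and (C) give
$$\|\mathcal{GK}X\|_\Psi\le\vartheta'\|X\|_\Psi .\tag{8}$$
They also give $\operatorname{tr}(\mathcal{GK}X)_h\lesssim\sum_k\operatorname{tr}q(k)\operatorname{tr}X_{h-k}$. Hence, by (3),
$$\sum_h|h|^{-2s}\operatorname{tr}(\mathcal{GK}X)_h\lesssim r_n(s)^2\|X\|_\Psi.\tag{9}$$

Let $\Gamma_h(t)=\mathbb E\,b_t(h)b_t(h)^*$ and $\Gamma^0_h(t)=m_t(h)m_t(h)^*$. The Itô isometry gives
$$\Gamma=\Gamma^0+\mathcal T\Gamma,\qquad(\mathcal T\Gamma)_h(t)=\int_0^te^{(t-u)M_h}(\mathcal K\Gamma(u))_he^{(t-u)M_h^*}du,\tag{10}$$
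and $(\mathcal T\Gamma)_h(t)=\mathbb E\,z_t(h)z_t(h)^*$. For a time-dependent family $X$ in the cone, write $\widetilde X=\int_0^Te^{-2\Lambda t}X(t)\,dt$. By Fubini's theorem, $\widetilde{\mathcal TX}\le\mathcal{GK}\widetilde X$.

*Part (a).* We have $\widetilde\Gamma\le\mathcal G\Gamma(0)+\mathcal{GK}\widetilde\Gamma$, and $\|\widetilde\Gamma\|_\Psi$ is finite. By (8),
$$\|\widetilde\Gamma\|_\Psi\lesssim\|\mathcal G\Gamma(0)\|_\Psi\lesssim\|B_0\|_{-1}^2.$$
This is the first bound in (7). Now (9) bounds $\mathbb E\int_0^T\|Z\|_{-s}^2dt$ by $Cr_n(s)^2\|B_0\|_{-1}^2$. Estimates (6) and (3) bound $\mathbb E\sup_t\|Z\|_{-1-s}^2$ by the same quantity.

*Part (b).* Let $Y_h^0=|b_0(h)|^2P_h$ and $Y=\sum_{j\ge0}(\mathcal{GK})^jY^0$. By (8), $\|Y\|_\Psi\lesssim\|B_0\|_0^2$. Since $\Gamma^0(t)\le e^{2\Lambda t}Y^0$, induction gives
$$\mathcal T^j\Gamma^0(t)\le e^{2\Lambda t}(\mathcal{GK})^jY^0.$$
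Iterating (10) gives $\Gamma=\sum_{j<J}\mathcal T^j\Gamma^0+\mathcal T^J\Gamma$, and the remainder tends to zero in $L^1(0,T)$ by (8). Thus $\Gamma(t)\le e^{2\Lambda t}Y$ for almost every $t$, and for every $t$ by continuity of $\Gamma_h$. This is the second bound in (7).

Finally $\mathcal T\Gamma(t)\le e^{2\Lambda t}\mathcal{GK}Y$, so (9) gives $\mathbb E\|Z_t\|_{-s}^2\lesssim r_n(s)^2\|B_0\|_0^2$. ∎

## 4. The helical regime

### Proof of Theorem 1(a) and (b) in (H)

If $\alpha>2$, then $\sum_k\operatorname{tr}q(k)\to0$, so (C) holds with $\Psi_h=I$.

Let $\alpha=2$. Put $\mu(h)=\eta|h|^2+\eta_T|h_H|^2$ and $\vartheta_0=\eta_T/(\eta+\eta_T)<1$. We verify (C) for
$$\Psi_h[z]=|z|^2+K|z_3|^2,$$
where $K$ is a large constant chosen below.

The left side of (C) is linear in $q$. We have $\mu_n=(1+o(1))\mu$ and
$$\sum_k\big\|q(k)-\mathbf 1_{k_3=0}\,\theta_1^2a_ka_k^*\big\|\lesssim n^{-1}+n^{3-\gamma}.$$
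So, up to an error $o(1)|b|^2$ that is uniform in $l$, the left side of (C) equals
$$\sum_{k_3=0,\ k\ne-l}\theta_1^2\,\frac{|L_{h,a_k}b|^2+K|h\cdot a_k|^2|b_3|^2}{\mu(h)},\qquad h=l+k.\tag{11}$$
For sums over $k_3=0$ we have $\sum\theta_1^2\to2\eta_T$ and $\sum\theta_1^2\hat k\hat k^*\to\eta_T\Pi$.

Since $a_k\times b=-(\hat k\cdot b)e_3+b_3\hat k$, we get
$$|L_{h,a_k}b|\le|h_H||\hat k\cdot b|+|h||b_3|.$$
Use $\mu(h)\ge(\eta+\eta_T)|h_H|^2$ for the first term and $\mu(h)\ge\eta|h|^2$ for the second. For every $\epsilon>0$,
$$\sum\theta_1^2\frac{|L_{h,a_k}b|^2}{\mu(h)}\le(1+\epsilon)\vartheta_0|b_H|^2+2R(1+\epsilon^{-1})|b_3|^2+o(1)|b|^2 .$$

Next, let $\varphi$ be the angle between $k$ and $l_H$. The mean of $|h_H\cdot a_k|^2/|h_H|^2$ over a circle $|k|=\text{const}$ is
$$\frac1{2\pi}\int_0^{2\pi}\frac{|l_H|^2\sin^2\varphi\,d\varphi}{|l_H|^2+|k|^2+2|l_H||k|\cos\varphi}=\frac{|l_H|^2}{2\max(|l_H|,|k|)^2}\le\frac12 .$$
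By (RS), with marked point $-l_H/n$, we obtain uniformly in $l$
$$\sum\theta_1^2\frac{|h\cdot a_k|^2}{\mu(h)}\le\vartheta_0+o(1).\tag{12}$$

Choose $\epsilon$ with $(1+\epsilon)\vartheta_0<1$, and then $K$ with $2R(1+\epsilon^{-1})\le\epsilon\vartheta_0K$. Then (11) is at most $((1+\epsilon)\vartheta_0+o(1))\Psi_l[b]$. So (C) holds. ∎

### Proof of Theorem 1(c)

The third component of (4) is
$$db_3(h)=\big[-\mu_n(h)b_3(h)+(ih\times A_nb(h))_3\big]dt+i\sum_k\big[(k\cdot b(h-k))\,dW^k_3-b_3(h-k)\,h\cdot dW^k\big].$$
Let $q'(k)=|k|^2q_{33}(k)$. Since $\beta=4$ and $\gamma\ge5$, we have $q'(k)\lesssim n^{-2}\mathbf 1_{k_3=0}+n^{-3}$. Hence (3) holds with $q'$ in place of $\operatorname{tr}q$.

Put $x_h=\int_0^T\mathbb E|b_t(h)|^2dt$ and $y_h=\sup_{t\le T}\mathbb E|b_{t,3}(h)|^2$. Both are summable by (7). Variation of constants with the kernel $e^{-t\mu_n(h)}$, the Cauchy–Schwarz inequality and the Itô isometry give
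$$y_h\le C_\epsilon\Big(|b_{0,3}(h)|^2+x_h+\sum_kq'(k)x_{h-k}\Big)+(1+\epsilon)\sum_{k,v}\frac{|h\cdot v|^2}{\mu_n(h)}\,y_{h-k}.$$
Sum over $h$. The last term can be absorbed by (12) and the approximation of $q$ used above. With (7), this gives
$$\sum_hy_h\lesssim\|B_0\cdot e_3\|_0^2+\|B_0\|_{-1}^2.$$
The same formula applied to the fluctuation gives
$$\mathbb E|z_{t,3}(h)|^2\lesssim\int_0^T\mathbb E|z_u(h)|^2du+\sum_kq'(k)x_{h-k}+\sum_k\operatorname{tr}q(k)\,y_{h-k}.$$
Multiply by $|h|^{-2s}$ and sum. By (3) and the bounds on $Z$ from part (a),
$$\mathbb E\big[\|Z_t\cdot e_3\|_{-s}^2+\|Z_t\|_{-1-s}^2\big]\lesssim r_n(s)^2\big(\|B_0\cdot e_3\|_0^2+\|B_0\|_{-1}^2\big).$$
Estimate (5) in the norm $|\cdot|_h$ completes the proof. ∎

## 5. The isotropic regime below the threshold

From now on we assume (I).

### 5.1 The limiting operator

Let $\xi,\zeta\in\mathbb R^3\setminus\{0\}$ be distinct, and put $x=\zeta-\xi$. Let $\varphi$ be the angle between $x$ and $\xi$. Let $a$ and $b$ run over real orthonormal bases of $x^\perp$ and $\xi^\perp$. Then $\zeta\times(a\times b)=(x\cdot b)a-(\xi\cdot a)b$, so
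$$\sum_{a,b}|\zeta\times(a\times b)|^2=2|P_\xi x|^2+2|P_x\xi|^2-2P_\xi x\cdot P_x\xi=\sin^2\varphi\,\big(|x|^2+|\xi|^2+|\zeta|^2\big).$$
Define $Sg(\xi)=\int S(\xi,\zeta)g(\zeta)\,d\zeta$, where
$$S(\xi,\zeta)=\frac{3\,\mathbf 1_\Omega(x)}{16\pi\log2\,|x|^3}\sum_{a,b}|\hat\zeta\times(a\times b)|^2=\frac{3\,\mathbf 1_\Omega(x)}{16\pi\log2\,|x|^5}\,|\hat\xi\times\hat\zeta|^2\big(|x|^2+|\xi|^2+|\zeta|^2\big).$$
This kernel is nonnegative, bounded, symmetric and rotation invariant. It vanishes for $|\xi-\zeta|>2$. For radial $g$,
$$Sg(r)=\mathbf E\Big[\frac{k^2+r^2+y^2}{2y^2}\,g(y)\Big],\qquad y^2=r^2+k^2+2rk\omega.\tag{13}$$
Here $k$ and $\omega$ are independent, with densities $1/(k\log2)$ on $[1,2]$ and $\frac34(1-\omega^2)$ on $[-1,1]$.

For radial $g$ and $b\in\mathbb C^3$ with $\xi\cdot b=0$, we have
$$C_V^{-2}\int_\Omega|x|^{-3}\sum_a|P_{\xi+x}(a\times b)|^2\,g(\xi+x)\,dx=\eta_T\,Sg(\xi)\,|b|^2.\tag{14}$$
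Indeed, the left side is a real symmetric form on the plane $\xi^\perp$ and is invariant under rotations about $\xi$. It therefore equals half its trace times $|b|^2$.

Take $\xi=re_1$ and $b=e_2$ in (14). For bounded $g$, the left side is a finite sum of convolutions of $L^1$ functions with $L^\infty$ functions. Hence *$Sg$ extends to a uniformly continuous function whenever $g$ is bounded and radial.*

**Lemma 6.** *The norm of $S$ on $L^2(\mathbb R^3)$ equals its norm on radial functions, and both equal $\lambda_*$.*

*Proof.* The kernel is symmetric and nonnegative, so $\|S\|=\sup_{g\ge0}\langle g,Sg\rangle/\|g\|_{L^2}^2$. Replace $g$ by the square root of the spherical mean of $g^2$. This preserves the norm. By rotation invariance and Cauchy–Schwarz, it does not decrease $\langle g,Sg\rangle$. So radial functions suffice.

The variable $\omega$ in (13) is distributed as one coordinate of a uniform point on $\mathbb S^4$. Let $\mathbf k\in\mathbb R^5$ be a rotation-invariant random vector of length $k$. Its characteristic function is $F$. Write $g(r)=r^2w(r)$ and view $w$ as a radial function on $\mathbb R^5$. With one constant $c$, formula (13) gives
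$$\langle g,Sg\rangle=c\,\mathbf E\!\int_{\mathbb R^5}\big(|\mathbf k|^2+\xi\cdot(\xi+\mathbf k)\big)w(\xi)w(\xi+\mathbf k)\,d\xi,\qquad\|g\|_{L^2}^2=c\int_{\mathbb R^5}|\xi|^2w^2d\xi .$$
Let $w$ be the Fourier transform of a real radial $u\in H^1(\mathbb R^5)$. The corresponding $g$ are dense among real radial functions in $L^2(\mathbb R^3)$. By Plancherel's theorem, the ratio of the two expressions is the quotient in (2). ∎

**Lemma 7.** *Let $f>0$ be radial, with $\log f$ uniformly continuous. Let $g=\psi f$, where $\psi$ is radial, bounded and uniformly continuous. Then, uniformly in $l\ne0$ and in $b$ with $l\cdot b=0$,*
$$\sum_{k\ne-l}\sum_{v\in\mathcal V_k}g\Big(\frac{l+k}n\Big)\frac{|L_{l+k,v}b|^2}{|l+k|^2}=\Big(\eta_TSg(l/n)+o(1)f(l/n)\Big)|b|^2 .$$

*Proof.* The functions $x\mapsto g(\xi+x)/f(\xi)$ on $\Omega$ are bounded and equicontinuous, uniformly in $\xi$. Also
$$q(k)=C_V^{-2}|k|^{-3}P_k+O(n^{-3})\mathbf 1_{k_3=0}.$$
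The last term contributes $O(1/n)f(l/n)|b|^2$. For the main term, divide by $f(l/n)|b|^2$, apply (RS) with marked point $-l/n$, and use (14). ∎

### 5.2 Proof of Theorem 1 in (I)

Since $R<R_c$, we can fix $\lambda$ with $\lambda_*<\lambda<1+1/R$. The kernel is bounded and has range at most $2$, so for $j\ge1$
$$S^j1(\xi)=\big\langle S(\xi,\cdot),\,S^{j-1}\mathbf 1_{B(\xi,2j)}\big\rangle\le Cj^{3/2}\lambda_*^{j-1}.$$
Therefore $f=\sum_{j\ge0}\lambda^{-j}S^j1$ is bounded and radial, and $f\ge1$. It satisfies $f=1+\lambda^{-1}Sf$. So it is uniformly continuous, and $Sf\le\lambda f$.

Take $\Psi_h=f(h/n)I$. We have $\mu_n(h)=(\eta+\eta_T+o(1))|h|^2$. By Lemma 7, the left side of (C) is at most
$$\Big(\frac{\lambda R}{1+R}+o(1)\Big)\Psi_l[b].$$
Since $\lambda R/(1+R)<1$, Proposition 5 applies. ∎

## 6. Proof of Theorem 2

### 6.1 A weight

For a function $f$, put $f_\epsilon(\xi)=f(\xi)|\xi|^2/(|\xi|^2+\epsilon^2)$.

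**Lemma 8.** *Let $0<\lambda<\lambda_*$. There is a radial, exponentially decaying $f>0$ such that $\log f$ is uniformly continuous and $Sf_\epsilon\ge\lambda f$ for all small $\epsilon>0$.*

*Proof.* Fix $\lambda'\in(\lambda,\lambda_*)$. Let $\mathcal B$ be the closed ball of radius $\ell\ge4$ centred at $0$. The operator $\mathbf 1_{\mathcal B}S\mathbf 1_{\mathcal B}$ on radial $L^2$ functions is compact and self-adjoint, with nonnegative kernel. By Lemma 6, its top eigenvalue $\lambda_\ell$ exceeds $\lambda'$ for large $\ell$.

Choose a nonnegative eigenfunction $\phi$. Since $\phi=\lambda_\ell^{-1}S\phi$ on $\mathcal B$, it is bounded and continuous there.

We claim that $\phi>0$ on $\mathcal B$. By (13), $S\phi(r)\ge\frac12\mathbf E\phi(y)$. For $r>0$, the variable $y$ has positive density on $\{y>0:|y-r|<2,\ y+r>1\}$. Hence positivity at one radius spreads to all of $(0,\ell]$. Letting $r\to0$ gives $S\phi(0)\ge\frac12\mathbf E\phi(k)>0$.

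Multiply $\phi$ by a continuous radial cutoff that vanishes outside $\mathcal B$. This gives a continuous $f_0$ with $0\le f_0\le\phi$, and $\|f_0-\phi\|_{L^1}$ can be made arbitrarily small. The kernel is bounded and $\min_{\mathcal B}\phi>0$, so we may arrange that
$$Sf_0\ge\lambda'(f_0+\delta)\quad\text{on }\mathcal B$$
for some $\delta>0$.

If $r\ge4$ and $\omega\le-3/4$, then $y\le r-\frac12$ in (13). Hence $Se^{-\nu|\cdot|}\ge ce^{\nu/2}e^{-\nu|\cdot|}$ outside $\mathcal B$, with an absolute constant $c>0$. Choose $\nu>0$ with $ce^{\nu/2}\ge\lambda'$, and set
$$f=f_0+\delta e^{-\nu|\cdot|}.$$
Then $Sf\ge\lambda'f$ everywhere, and $\log f$ is uniformly continuous. Finally,
$$S(f-f_\epsilon)(\xi)\le Cf(\xi)\int_{|\zeta-\xi|\le2}\frac{\epsilon^2\,d\zeta}{|\zeta|^2}\le C\epsilon^2f(\xi).\qquad∎$$

### 6.2 A semimartingale

Fix $\lambda$, $f$ and $\epsilon$ as in Lemma 8. Define
$$w_h=\frac{f(h/n)}{|h/n|^2+\epsilon^2},\qquad V=\sum_hw_h|b(h)|^2,\qquad U=\sum_hf(h/n)|b(h)|^2 .$$
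Then $w_h|h|^2=n^2f_\epsilon(h/n)$. For each $s\ge0$,
$$\epsilon^2V\le U\lesssim n^{2s}\|B\|_{-s}^2,\qquad V\lesssim n^2\|B\|_{-1}^2.\tag{15}$$

We claim that $dV=\Theta\,dt+d\mathcal N$, where $\mathcal N$ is a continuous martingale and
$$\big(2\eta_T(\lambda-1-R^{-1})-o(1)\big)n^2U\le\Theta\le Cn^2U,\qquad d[\mathcal N]\le Cn^2VU\,dt.\tag{16}$$

The weights decay exponentially, so we may sum Itô's formula over the modes. This gives
$$\Theta=2\sum_l\Big[\sum_{k,v}w_{l+k}|L_{l+k,v}b(l)|^2-w_l\mu_n(l)|b(l)|^2+O(w_l|l|)\,|b(l)|^2\Big].$$
The three terms in the bracket are estimated as follows.

- By Lemma 7, the first equals $n^2(\eta_TSf_\epsilon+o(1)f)(l/n)\,|b(l)|^2$, and $\lambda f\le Sf_\epsilon\le Cf$.
- In the second, $0\le w_l\mu_n(l)\le n^2(\eta+\eta_T+o(1))f(l/n)$.
- In the third, $w_l|l|\le nf(l/n)/(2\epsilon)$.

This proves the bounds on $\Theta$.

Next, $d\mathcal N=2\operatorname{Re}\sum_kJ_k\cdot dW^k$, where
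$$|J_k|\le\sum_hw_h|h|\,|b(h)|\,|b(h-k)|\le V^{1/2}\Big(n^2\sum_hf(h/n)|b(h-k)|^2\Big)^{1/2}\lesssim n(VU)^{1/2}.$$
The last step uses $f(h/n)\lesssim f((h-k)/n)$. Since $\sum_k\operatorname{tr}q(k)\lesssim1$, the bound on $[\mathcal N]$ follows. For fixed $n$, the variable $[\mathcal N]_T^{1/2}$ is bounded by a multiple of $\sup_{t\le T}\|B_t\|_0^2$, which is integrable. So $\mathcal N$ and its integrals against bounded processes are true martingales.

### 6.3 The case $R>R_c$

Choose $\lambda\in(1+1/R,\lambda_*)$. Then $\Theta\ge c_1n^2U$ for large $n$, with $c_1>0$. Choose $p\in[\frac12,1)$ with $(1-p)C\le c_1$, where $C$ is the constant in (16). For $\varsigma>0$ and any bounded stopping time $\tau$, Itô's formula gives
$$\mathbb E(\varsigma+V_\tau)^p\ge(\varsigma+V_0)^p+\frac{pc_1}2\,n^2\,\mathbb E\int_0^\tau(\varsigma+V)^{p-1}U\,dt.\tag{17}$$

Pick $l_0$ with $\bar b_0(l_0)\ne0$. By weak convergence, $b_0^n(l_0)\to\bar b_0(l_0)$ and $\|B_0^n\|_{-1}$ is bounded. Hence $c\le V_0\le Cn^2$ for large $n$.

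*Proof of (a).* In (17) take $\tau=t$, use $U\ge\epsilon^2V$, and let $\varsigma\downarrow0$. With $c_*=pc_1\epsilon^2/2$, we get
$$\mathbb EV_t^p\ge V_0^p+c_*n^2\int_0^t\mathbb EV_u^p\,du.$$
Iteration gives $\mathbb EV_t^p\ge V_0^pe^{c_*n^2t}$, and (15) concludes.

*Proof of (b).* There is $a_0>0$ such that $|m_t(l_0)|\ge2a_0$ for all $t\le T$ and all large $n$. Let
$$\tau=T\wedge\inf\Big\{t:\int_0^tU\,du\ge n^{1-p}\ \text{ or }\ |b_t(l_0)|\le a_0\Big\}.$$
We show that, with probability tending to one, $\tau$ is triggered by the integral of $U$.

On $[0,\tau]$, the mode $l_0$ alone gives $U\ge c$. With (15) this yields $U\ge c(1+V)$, and so $(1+V)^{p-1}U\ge c$. Apply (17) with $\varsigma=1$, then Jensen's inequality, then the upper bound on $\Theta$:
$$c\,n^2\,\mathbb E\tau\le(1+\mathbb EV_\tau)^p\le\big(1+V_0+Cn^{3-p}\big)^p\lesssim n^{p(3-p)}.$$
Since $2-p(3-p)=(1-p)(2-p)>0$, we obtain $\mathbb P(\tau=T)\to0$.

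The function $f$ is bounded below on $\{|\xi|\le3\}$. So (6) gives
$$\mathbb P\big(|b_\tau(l_0)|\le a_0\big)\le a_0^{-2}\,\mathbb E\sup_{t\le\tau}|z_t(l_0)|^2\lesssim n^{-3}\,\mathbb E\int_0^\tau U\,dt\le n^{-2-p}.$$
Therefore $\int_0^TU\,dt\ge n^{1-p}$ with probability tending to one, and (15) concludes.

### 6.4 The case $R=R_c$

Suppose Theorem 1(a) held with $s=0$. Taking $\bar B_0=0$, there would be $K$ such that
$$\mathbb E\int_0^T\|B_t\|_0^2\,dt\le K\|B_0\|_{-1}^2$$
for all data and all large $n$.

Choose $\lambda<\lambda_*=1+1/R$ so close to $\lambda_*$ that (16) gives $\Theta\ge-n^2U/(4K)$ for large $n$. Normalize $\sup f=1$, and take $\epsilon$ so small that $\sup f_\epsilon>\frac12$. For large $n$, let $B_0$ be supported on two modes $\pm l$ with $f_\epsilon(l/n)>\frac12$, and let $\|B_0\|_{-1}=1$.

Then $V_0\ge n^2/2$ and $U\le\|B\|_0^2$. Hence $\mathbb EV_t\ge n^2/4$ on $[0,T]$. By (15), $K\ge\epsilon^2n^2T/4$, which is false for large $n$. ∎

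## 7. Proof of Theorem 3

Fix $l_0$ with $b_0(l_0)\neq0$, so that $|m_t(l_0)|\ge c$ on $[0,T]$. We show that, for a small fixed $\delta\in(0,\frac14)$ and large $n$,
$$\mathbb E|z_t(h)|^2\ge cn^{-3}\qquad\text{whenever }1\le|h|\le\delta n.\tag{18}$$
Multiplying by $|h|^{-2s}$ and summing then proves the theorem.

By (10), $\mathcal T\Gamma\ge\mathcal T^2\Gamma^0$. Keeping only the contribution of $l_0$ gives
$$\mathbb E|z_t(h)|^2\ge4\iint_{0<t_1<t_2<t}\sum_l\sum_{v\in\mathcal V_{h-l}}\sum_{v'\in\mathcal V_{l-l_0}}\big|e^{(t-t_2)M_h}L_{h,v}\,e^{(t_2-t_1)M_l}L_{l,v'}\,m\big|^2dt_1dt_2,$$
where $m=m_{t_1}(l_0)$. Restrict to
$$t-t_2\le\frac{t_0}{2|h|^2},\qquad t_2-t_1\le n^{-2},\qquad\tfrac54n\le|l|\le\tfrac74n,\qquad l_3\notin\{h_3,(l_0)_3\}.$$
On this set, $|e^{(t-t_2)M_h}z|\ge c|z|$. Also $e^{(t_2-t_1)M_l}$ is a scalar in $[c,1]$ times $I+O(1/n)$.

The matrices $q(h-l)$ and $q(l-l_0)$ are scalars of order $n^{-3}$ times $P_l+O(\delta)$. The sum over $v,v'$ is bilinear in these two matrices. If $a,a'$ run over an orthonormal basis of $l^\perp$, then
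$$\sum_{a,a'}|L_{h,a}L_{l,a'}m|^2=|l\cdot m|^2\sum_{a,a'}|h\times(a\times a')|^2=2|l\cdot m|^2|h\times\hat l|^2 .$$
So, for large $n$, the sum over $v,v'$ is at least
$$cn^{-4}\big(|\hat l\cdot m|^2|h\times\hat l|^2-C\delta|m|^2|h|^2\big).$$
The spherical mean of $|\hat l\cdot m|^2|h\times\hat l|^2$ is
$$\tfrac4{15}|m|^2|h|^2-\tfrac2{15}|m\cdot h|^2\ge\tfrac2{15}|m|^2|h|^2 .$$
The two excluded planes contain $O(n^2)$ points. By (RS), for small $\delta$ and large $n$ the sum over $l$ is at least $cn^{-1}|h|^2$. The time region has area of order $|h|^{-2}n^{-2}$. This proves (18). ∎

## 8. Proof of Theorem 4

**Upper bound.** Take $u=e^{-2r}$ in (2). In $\mathbb R^5$ we have $-\Delta F_1(k\,\cdot)=k^2F_1(k\,\cdot)$. The probability density proportional to $e^{-4r}$ has Fourier transform $(1+k^2/16)^{-3}$. Substituting $x=k^2/16$ gives
$$\lambda_*\ge\frac1{\log4}\int_{1/16}^{1/4}\frac{1+4x}{(1+x)^3}\frac{dx}x=1+\frac{\frac{112}{289}-\frac4{25}-\log\frac{20}{17}}{\log4}>1.046>1+\frac1{22}.$$

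**Lower bound.** Put $D=1-F$ and $G=-rF'$.

*Step 1: for every $r$, the point $(D,G)$ lies in the convex set*
$$\mathcal C=\{0\le D\le1.2,\ \ -1.1D\le G\le2D-\tfrac57D^2\}.$$
By convexity it suffices to prove this for $D_1=1-F_1$ and $G_1=-rF_1'$. With $t=r^2$,
$$F_1=\sum_{j\ge0}(-1)^jc_jt^j,\qquad c_0=1,\qquad\frac{c_{j+1}}{c_j}=\frac1{(2j+2)(2j+5)}.$$
For $t\le16$, the series of $D_1$, of $D_1+G_1$ and of $2D_1-G_1$ are alternating with decreasing terms. Hence
$$0\le D_1\le\frac t{10}\Big(1-\frac t{28}+\frac{t^2}{1512}\Big)\le1,\qquad D_1+G_1\ge0,\qquad2D_1-G_1\ge\frac{t^2}{140}\Big(1-\frac t{27}\Big).$$
The inequality $(1-\frac t{28}+\frac{t^2}{1512})^2\le1-\frac t{27}$ holds at $t=0$ and $t=16$. Its left side is convex, so it holds in between. Therefore $2D_1-G_1\ge\frac57D_1^2$.

For $r\ge4$, the explicit formula for $F_1$ gives
$$|F_1|\le\frac{3\sqrt{1+r^2}}{r^3}<0.2,\qquad|G_1|\le3\sqrt{r^{-2}+3r^{-4}+9r^{-6}}<0.83 .$$
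The rectangle $[0.8,1.2]\times[-0.83,0.83]$ lies in $\mathcal C$. This completes Step 1.

*Step 2: on $\mathcal C$ we have*
$$3\sqrt D\,(G+2D)\big(\tfrac19+D\big)\ge\big(G+2D^{3/2}\big)^2.\tag{19}$$
The case $D=0$ is trivial. Otherwise write $D=x^2$ and $G=gD$, with $0<x<1.1$. Then (19) reads
$$(g+2)\big(\tfrac13+3x^2\big)-x(g+2x)^2\ge0 .$$
The left side is concave in $g$, so it suffices to check the two endpoints.

At $g=-1.1$, it is at least $1.8x-1.21x>0$.

At $g=2-\frac57x^2$, it equals
$$x^2\Big[\tfrac13\big(3-\tfrac2x\big)^2+\psi(x)\Big],\qquad\psi(x)=\tfrac{16}{21}-\tfrac87x+\tfrac57x^2-\tfrac{25}{49}x^3 .$$
The polynomial $\psi$ is decreasing and $\psi(0.8)>0$, which settles $x\le0.8$. For $x\ge0.8$ the first term is increasing, and monotonicity gives these lower bounds.

| Interval | $\frac13(3-2/x)^2\ge$ | $\psi(x)\ge$ |
|---|---|---|
| $[0.8,0.9]$ | $0.08$ | $-0.07$ |
| $[0.9,1]$ | $0.20$ | $-0.18$ |
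| $[1,1.1]$ | $0.33$ | $-0.32$ |

This proves (19).

*Step 3.* Let $u\in C_c^\infty(\mathbb R^5)$ be real and radial. Integrate by parts, and add the identity $0=\int_0^\infty(2r^3D^{3/2}u^2)'\,dr$. This gives
$$\frac1{|\mathbb S^4|}\int_{\mathbb R^5}\Big[\big(\tfrac{10}9-F\big)|\nabla u|^2+(\Delta F)u^2\Big]=\int_0^\infty\Big[\big(\tfrac19+D\big)(ru')^2+2\big(G+2D^{3/2}\big)(ru')u+3\sqrt D\,(G+2D)u^2\Big]r^2dr .$$
By (19), the integrand is a nonnegative quadratic form in $(ru',u)$. By density, $\lambda_*\le10/9$, that is, $R_c\ge9$. ∎
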